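\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathscr G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Bounded functions and pseudocompactness]{Uniform homeomorphisms between spaces of bounded continuous functions do not preserve pseudocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_p^*(X)$ be the space of bounded continuous real functions on a Tychonoff space $X$, with the uniformity of pointwise convergence. Its linear topological structure is known to determine whether $X$ is pseudocompact. We show that its uniform structure does not.

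We prove that: (i) if $X$ is a locally compact separable metrizable space that is neither compact nor discrete, then $C_p^*(X)$ is uniformly homeomorphic to $C_p(\alpha X)$, where $\alpha X$ is the one-point compactification of $X$, and (ii) the spaces $C_p^*(X)$ over all non-discrete countable metrizable $X$ are uniformly homeomorphic to each other. Thus $C_p^*(\R^n)$ is uniformly homeomorphic to $C_p(S^n)$, and $C_p^*(\mathbb Q)$ to $c_0$. The proofs use infinite sums of functions like those by which Shakhmatov and Sp\v ev\'ak detect pseudocompactness. In contrast, their sums show that uniform homeomorphisms between groups of circle-valued functions do preserve pseudocompactness.
\end{abstract}

\maketitle

\emph{All spaces are Tychonoff.} We put $\N=\{1,2,\dots\}$ and $\T=\R/\mathbb Z$. The sets of continuous and of bounded continuous real functions on $X$ are $C(X)$ and $C^*(X)$. In $C_p(X)$, $C_p^*(X)$ and $C_p(X,\T)$, the subscript refers to the uniformity inherited from $\R^X$ or $\T^X$. For a locally compact $X$, the continuous functions vanishing at infinity form the subspace $C_0(X)$ of $C_p(X)$. We write $V\approx W$ for ``uniformly homeomorphic'' and $V\cong W$ for ``linearly homeomorphic''.

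Let $s=\R^\N$, with unit vectors $e_n$. Its subspaces of finitely supported, null and bounded sequences are $\sigma$, $c_0$ and $\ell_\infty$; \emph{they always carry the product uniformity}. This uniformity is induced by the complete metric $\|x-y\|$, where
\[
\|x\|=\max_{n\in\N}\ \min\{|x_n|,1/n\}.
\]
Note that $\|x\|\le\eps$ if and only if $|x_n|\le\eps$ for all $n<1/\eps$. In particular, $\|x-y\|<1/N$ whenever $x$ and $y$ agree in the first $N$ coordinates.

\section{Introduction}

\begin{definition}
Spaces $X$ and $Y$ are \emph{$u^*$-equivalent} if $C_p^*(X)\approx C_p^*(Y)$.
\end{definition}

Arhangel'ski\u{\i} \cite{Arh} proved that linear homeomorphisms between the spaces $C_p(X)$ preserve pseudocompactness. Uspenski\u{\i} \cite{Usp} extended this to uniform homeomorphisms: $X$ is pseudocompact exactly when $C_p(X)$ is a countable union of precompact sets. Arbitrary homeomorphisms do not suffice, as Gul'ko and Khmyleva \cite{GK} showed.

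For bounded functions Uspenski\u{\i}'s criterion says nothing, since every $C_p^*(X)$ is a countable union of precompact sets. Linear homeomorphisms between these spaces still preserve pseudocompactness; see Baars, van Mill and Tkachuk \cite{BMT}. Their work leads to the following problem.

\begin{problem}\label{prob}
Is pseudocompactness preserved by $u^*$-equivalence?
\end{problem}

Two recent preprints address it. The title of \cite{V} announces a positive answer. The later paper of Krupski and Valov \cite{KV} gives a positive answer for a restricted class of maps, the \emph{bounded} uniform homeomorphisms; this is the best result known to us. We prove that the answer to Problem \ref{prob} is negative, even for connected subsets of the line and for countable metrizable spaces. So the unrestricted assertion is false, and the additional hypothesis in \cite{KV} cannot be dropped.

Shakhmatov and Sp\v ev\'ak \cite{SS} met the same obstacle with the group $C_p(X,\T)$, which is always precompact. They replaced Uspenski\u{\i}'s criterion by one about \emph{absolutely productive} sets, that is, sets of functions whose infinite sums converge for every choice of integer coefficients. A space $X$ fails to be pseudocompact precisely when $C_p(X)$ has an infinite set of this kind \cite[Theorem 5.3]{SS}. Our construction uses a locally finite partition of unity, which is such a set. Its sums, taken as the times of a flow on the real line, make the group $s$ act on $C_p(X)$ by uniform homeomorphisms. Letting the acting element depend on the function, we carry the bounded functions onto those vanishing at infinity, up to a factor $c_0$.

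Section \ref{sec:basic} contains three preliminary lemmas. In Section \ref{sec:actions} we associate a complete group of ``moves'' with an action of $s$. Section \ref{sec:moving} gives a condition under which a move takes one given set onto another (Theorem \ref{thm:move}). Its back-and-forth scheme comes from the theory of absorbing sets \cite{BP,BM,DvMM}, and the use of shears goes back to Klee \cite{Klee}. What has to be added is uniform continuity on a non-compact ambient space, together with control over the acting element.

Section \ref{sec:lc} solves Problem \ref{prob}. We prove that a non-discrete, non-compact, locally compact separable metrizable space is $u^*$-equivalent to its one-point compactification (Theorem \ref{thm:lc}).

In Section \ref{sec:countable} we show that $C_p^*(X)\approx c_0$ for every non-discrete countable $X$ such that $C(X)$ is an $F_{\sigma\delta}$-set in $\R^X$ (Theorem \ref{thm:countable}). This classifies countable metrizable spaces up to $u^*$-equivalence (Corollary \ref{cor:class}). For compact $X$ the theorem is due to Gul'ko \cite{Gul}. For its topological counterpart, see Cauty \cite{Cauty} and Dobrowolski, Marciszewski and Mogilski \cite{DMM}.

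Section \ref{sec:circle} shows that the circle behaves differently (Theorem \ref{thm:circle}), and Section \ref{sec:questions} contains some questions.

\section{Basic results}\label{sec:basic}

Call a sequence $(v_n)$ of real functions on $X$ \emph{point-finite} if at each point only finitely many $v_n$ are non-zero. Its \emph{sum operator}
\[
S:s\to\R^X,\qquad S(t)=\sum_n t_nv_n,
\]
is linear and continuous. If the $v_n$ are continuous and their supports form a locally finite family, then $S(s)\subseteq C(X)$, so the $v_n$ form an absolutely productive subset of $C_p(X)$. The next lemma uses triangular sequences like those of \cite[Lemma 5.2]{SS}.

\begin{lemma}\label{lem:coord}
For a countably infinite space $X$, there is a linear homeomorphism $S:s\to\R^X$ with $S(\sigma)\subseteq C^*(X)$.
\end{lemma}
\begin{proof}
Enumerate $X$ as $x_1,x_2,\dots$ without repetitions. Choose $v_n\in C^*(X)$ with $v_n(x_n)=1$ and $v_n(x_i)=0$ for $i<n$. The sum operator satisfies $S(t)(x_n)=t_n+\sum_{i<n}t_iv_i(x_n)$. Hence it is bijective, and $t_n$ is a linear function of the values of $S(t)$ at $x_1,\dots,x_n$.
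\end{proof}

The remaining two lemmas are known. For the second one, compare \cite{DvMM,DMM}.

\begin{lemma}\label{lem:split}
If $Z$ contains a non-trivial convergent sequence, then $C_p^*(Z)\cong C_p^*(Z)\times c_0$.
\end{lemma}
\begin{proof}
Let $z_n\to z$, with all these points distinct. Choose pairwise disjoint open sets $U_n\ni z_n$ missing $z$, and continuous $v_n:Z\to[0,1]$ with $v_n(z_n)=1$ that vanish outside $U_n$. The sum operator $S$ maps $c_0$ into $C^*(Z)$, by uniform convergence. The operator $R:C_p^*(Z)\to c_0$, $R(f)=(f(z_n)-f(z))_n$, is continuous, and $RS$ is the identity of $c_0$. Thus $C_p^*(Z)\cong\ker R\times c_0$. Finally, $c_0\cong c_0\times c_0$.
\end{proof}

\begin{lemma}\label{lem:univ}
If $M$ is an $F_{\sigma\delta}$-subset of a compact metrizable space $K$, then there is a continuous injection $h:K\to s$ with $h^{-1}(c_0)=M$.
\end{lemma}
\begin{proof}
Write $M=\bigcap_i\bigcup_jM_{ij}$, where the $M_{ij}$ are closed and increase with $j$. Choose continuous $\tau_{ij}:K\to[0,\infty]$ with $\tau_{ij}^{-1}(\infty)=M_{ij}$. For $m=0,1,2,\dots$ consider the continuous function
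\[
b_{ijm}=2^{-i}\max\{0,\,1-|\tau_{ij}-m|\},
\]
understood as $0$ on $M_{ij}$. Fix $i$. If $x\in\bigcup_jM_{ij}$, then only finitely many of the numbers $b_{ijm}(x)$ are non-zero. Otherwise infinitely many of them are at least $2^{-i-1}$. As coordinates of $h$, take all the $b_{ijm}$ together with a point-separating sequence of continuous functions $\xi_n:K\to[0,2^{-n}]$.
\end{proof}

\section{Admissible actions and their moves}\label{sec:actions}

\begin{definition}
An action $(\lambda,x)\mapsto\lambda\cdot x$ of the additive group $s$ on the set $s$ is \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] For each $j$, the function $(\lambda,x)\mapsto(\lambda\cdot x)_j-x_j$ depends on only finitely many coordinates of $\lambda$. It is bounded and uniformly continuous on $B\times s$ for every compact $B\subseteq s$.
\item[(A2)] $(\lambda\cdot x)_j=x_j+\lambda_j$ for all even $j$. If all odd coordinates of $\lambda$ vanish, then $\lambda\cdot x=x+\lambda$.
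\end{itemize}
\end{definition}

Translation is an admissible action, and every admissible action is jointly continuous. \emph{In this section and the next one, an admissible action is fixed.} For a map $\kappa$ from a subset of $s$ to $s$, we write
\[
\kappa[x]=\kappa(x)\cdot x\qquad\text{and}\qquad\kappa[A]=\{\kappa[a]:a\in A\}.
\]
So $\kappa(x)$ is the acting element, while $\kappa[x]$ is the point to which $x$ is sent.

Call a map $c:s\to s$ \emph{tame} if each of its coordinates is bounded and uniformly continuous. Then $x\mapsto c[x]$ is uniformly continuous by (A1). The tame maps form a monoid with identity $0$ under the product
\[
(bc)(x)=c(x)+b(c[x]),
\]
and $(bc)[x]=b[c[x]]$.

\begin{definition}
A \emph{move} is an invertible element of this monoid. The group of moves is denoted by $\G$, and $\G_0$ is the subgroup of moves with all values in $\sigma$. For $b,c\in\G$ put
\[
|c|=\sup_x\|c(x)\|,\qquad d(b,c)=\sup_x\|b(x)-c(x)\|+\sup_x\|b^{-1}(x)-c^{-1}(x)\|.
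\]
\end{definition}

Inverses of moves are always taken in $\G$, so $c^{-1}(c[x])=-c(x)$. Hence $|c^{-1}|=|c|$ and $|bc|\le|b|+|c|$. For every move $c$, the map $x\mapsto c[x]$ is a uniform homeomorphism of $s$.

\begin{lemma}\label{lem:group}
\begin{itemize}
\item[(i)] For every $\eta>0$ there is $\eps>0$ such that $\|\lambda\cdot x-x\|\le\eta$ whenever $\|\lambda\|\le\eps$ and $x\in s$.
\item[(ii)] The metric space $(\G,d)$ is complete.
\item[(iii)] For $c\in\G$ and $\eta>0$ there is $\eps>0$ such that $d(\gamma c,c)\le\eta$ for all $\gamma\in\G$ with $|\gamma|\le\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Only the coordinates $j<1/\eta$ of $\lambda\cdot x-x$ matter. They depend on finitely many coordinates of $\lambda$ and vanish for $\lambda=0$. Now use the uniform continuity in (A1).

(ii) If $(c_n)$ is Cauchy, then $c_n$ and $c_n^{-1}$ converge uniformly to tame maps $c$ and $c'$. Passing to the limit in $c_n(x)+c_n^{-1}(c_n[x])=0$ gives $c'c=0$. Symmetrically, $cc'=0$.

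(iii) We have $\|(\gamma c)(x)-c(x)\|\le|\gamma|$ and $(\gamma c)^{-1}(x)=\gamma^{-1}(x)+c^{-1}(\gamma^{-1}[x])$. Apply (i) and the uniform continuity of $c^{-1}$.
\end{proof}

The next lemma supplies the elementary moves. It approximately prescribes the acting element on a compact set, and compensates in remote even coordinates so as to keep the result invertible.

\begin{lemma}\label{lem:approx}
Let $A\subseteq L$ be compact subsets of $s$, let $\eps,\delta>0$, and let $\kappa:A\to s$ be continuous with $\|\kappa(a)\|\le\eps$ for all $a\in A$. Then there is $c\in\G_0$ such that:
\begin{itemize}
\item[(i)] $|c|\le\eps+\delta$;
\item[(ii)] $\|c(a)-\kappa(a)\|\le\delta$ for $a\in A$;
\item[(iii)] $c(x)=0$ whenever $x\in L$ and $\dist(x,A)\ge\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $A\ne\emptyset$. Choose $R_n>\max_{a\in A}|a_n|$. The quotient homomorphism of $s$ onto the compact group $\prod_n\R/2R_n\mathbb Z$ is injective on $A$. By Tietze's theorem in that group, each coordinate of $\kappa$ extends to a uniformly continuous function on $s$ with the same supremum norm. Multiplying these extensions by $\max\{0,1-2\dist(x,A)/\delta\}$, we obtain a tame map $\psi$ such that
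\[
\psi|_A=\kappa,\qquad \|\psi(x)\|\le\eps\ \text{ for all }x,\qquad \psi(x)=0\ \text{ if }\dist(x,A)\ge\delta/2.
\]
Choose $0<\eta\le\delta/2$ so that $\|x-y\|\le\eta$ implies $\|\psi(x)-\psi(y)\|\le\delta/2$. Fix $N>1/\eta$ and put $j_i=2(N+i)$ for $1\le i\le N$. Choose $C>0$ with $|x_{j_i}|\le C\eta$ for all $x\in L$ and $i\le N$. The continuous linear map
\[
\pi(x)=\sum_{i\le N}(x_i+x_{j_i}/C)\,e_i
\]
satisfies $\|\pi(x)-x\|\le\eta$ on $L$.

For $\lambda$ supported in $\{1,\dots,N\}$ and $x\in s$, let
\[
m(\lambda,x)=\lambda+\nu,\qquad\text{where}\quad\nu=C\sum_{i\le N}\bigl(x_i-(\lambda\cdot x)_i\bigr)e_{j_i}.
\]
Put $y=m(\lambda,x)\cdot x$. By (A2), $y=\lambda\cdot x+\nu$ and $(-\lambda)\cdot y=x+\nu$. Thus, for $i\le N$,
\[
y_i=(\lambda\cdot x)_i,\qquad y_{j_i}=x_{j_i}+C(x_i-y_i),\qquad((-\lambda)\cdot y)_i=x_i.
\]
Consequently,
\begin{equation}\label{eq:inv}
\pi(y)=\pi(x)\qquad\text{and}\qquad m(-\lambda,y)=-m(\lambda,x).
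\end{equation}

Let $\lambda(x)$ be $\psi(\pi(x))$ with all coordinates after the $N$th replaced by $0$. Define $c(x)=m(\lambda(x),x)$ and $c'(x)=m(-\lambda(x),x)$. Both maps are tame by (A1), and both take values in $\sigma$. By \eqref{eq:inv}, $c'c=cc'=0$. Hence $c\in\G_0$.

The vectors $c(x)$ and $\psi(\pi(x))$ agree in the first $N$ coordinates, so their distance is at most $\eta$. This gives (i), and also (ii), since $\|\psi(\pi(a))-\psi(a)\|\le\delta/2$ for $a\in A$. For $x$ as in (iii) we have $\dist(\pi(x),A)\ge\delta/2$. Then $\lambda(x)=0$, and so $c(x)=0$.
\end{proof}

\section{When can one set be moved onto another?}\label{sec:moving}

We first pass from approximation to exact extension. The essential feature is the last clause of the following lemma.

\begin{lemma}\label{lem:exact}
Let $A\subseteq L$ be compact subsets of $s$ and let $\eps>0$. Suppose that $\kappa:A\to s$ is continuous, $\|\kappa(a)\|\le\eps$ for all $a\in A$, and the map $a\mapsto\kappa[a]$ is injective. Then there is $g\in\G$ such that $g|_A=\kappa$, $|g|\le8\eps$, and $g(x)\in\sigma$ for all $x\in L\setminus A$.
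\end{lemma}
\begin{proof}
We may assume that $A\ne\emptyset$. Write $f(a)=\kappa[a]$, so that $f$ is a homeomorphism of $A$ onto $f(A)$. For $\alpha,\beta\in\G$ and $a\in A$, put
\[
\Delta(\alpha,\beta)(a)=\kappa(a)+\beta(f(a))-\alpha(a).
\]
Then
\begin{equation}\label{eq:delta}
\Delta(\alpha,\beta)(a)\cdot\alpha[a]=\beta[f(a)],
\end{equation}
and for every $\gamma\in\G$,
\begin{align*}
\Delta(\gamma\alpha,\beta)(a)&=\Delta(\alpha,\beta)(a)-\gamma(\alpha[a]),\\
\Delta(\alpha,\gamma\beta)(a)&=\Delta(\alpha,\beta)(a)+\gamma(\beta[f(a)]).
\end{align*}

Starting from $\alpha_0=\beta_0=0$ and $\eps_0=\eps$, we construct $\alpha_n,\beta_n\in\G_0$ and $0<\eps_n\le2^{-n}\eps$ such that $\|\Delta(\alpha_n,\beta_n)\|\le\eps_n$ on $A$. For $n\ge1$ we also require:
\begin{itemize}
\item[(a$_n$)] $d(\gamma\alpha_n,\alpha_n)\le2^{-n}$ whenever $\gamma\in\G$ and $|\gamma|\le2\eps_n$;
\item[(b$_n$)] $\|\alpha_n[x]-\lambda\cdot\alpha_n[a]\|\ge\eps_n$ whenever $a\in A$, $\dist(x,A)\ge2^{-n}$ and $\|\lambda\|\le\eps_n$.
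\end{itemize}
Once $\alpha_n$ is known, both conditions hold for all sufficiently small $\eps_n$. This follows from Lemma \ref{lem:group} and the uniform continuity of $y\mapsto\alpha_n^{-1}[y]$.

Suppose that stage $n$ is complete. Choose $0<\delta_n\le\eps_n$ such that $|\gamma|\le2\delta_n$ implies $d(\gamma\beta_n,\beta_n)\le2^{-n}$. Apply Lemma \ref{lem:approx} to the sets $\alpha_n[A]\subseteq\alpha_n[L]$, the numbers $\eps_n,\delta_n$, and the map
\[
\alpha_n[a]\mapsto\Delta(\alpha_n,\beta_n)(a).
\]
We get $\gamma_n\in\G_0$ with $|\gamma_n|\le2\eps_n$. For $\alpha_{n+1}=\gamma_n\alpha_n$ we have $\|\Delta(\alpha_{n+1},\beta_n)\|\le\delta_n$ on $A$.

Next choose $0<\eps_{n+1}\le\min\{\delta_n,\eps_n/2\}$ satisfying (a$_{n+1}$) and (b$_{n+1}$). Apply Lemma \ref{lem:approx} to the sets $\beta_n[f(A)]\subseteq\beta_n[f(A)]\cup\alpha_n[L]$, the numbers $\delta_n,\eps_{n+1}$, and the map
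\[
\beta_n[f(a)]\mapsto-\Delta(\alpha_{n+1},\beta_n)(a),
\]
which is well defined because $f$ is injective. We get $\gamma_n'\in\G_0$ with $|\gamma'_n|\le2\delta_n$. Setting $\beta_{n+1}=\gamma'_n\beta_n$ completes stage $n+1$.

Both sequences are Cauchy in $\G$. Their limits $\alpha$ and $\beta$ satisfy $|\alpha|,|\beta|\le\sum_n2\eps_n\le4\eps$ and $\Delta(\alpha,\beta)=0$. Put $g=\beta^{-1}\alpha$. Then $|g|\le8\eps$. For $a\in A$, \eqref{eq:delta} gives $\alpha[a]=\beta[f(a)]$, so
\[
g(a)=\alpha(a)-\beta(f(a))=\kappa(a).
\]

Finally, let $x\in L\setminus A$, and take any $n\ge1$ with $2^{-n}\le\dist(x,A)$. By (b$_n$) and \eqref{eq:delta}, the point $y=\alpha_n[x]$ is at distance at least $\eps_n$ from both $\alpha_n[A]$ and $\beta_n[f(A)]$. Lemma \ref{lem:approx}(iii) gives $\gamma_n(y)=\gamma'_n(y)=0$, and hence also $(\gamma_n')^{-1}(y)=0$. Therefore
\[
(\beta_{n+1}^{-1}\alpha_{n+1})(x)=\bigl(\beta_n^{-1}(\gamma'_n)^{-1}\gamma_n\alpha_n\bigr)(x)=(\beta_n^{-1}\alpha_n)(x).
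\]
So the sequence $(\beta_n^{-1}\alpha_n)(x)$, whose terms lie in $\sigma$, is eventually constant. Its limit is $g(x)$, whence $g(x)\in\sigma$.
\end{proof}

\begin{definition}
Let $E,F\subseteq s$.
\begin{itemize}
\item[(i)] $E$ is \emph{stable} if $\lambda\cdot x\in E$ for all $\lambda\in\sigma$ and $x\in E$.
\item[(ii)] A map $\kappa$ is \emph{$(E,F)$-faithful on $K$} if, for all $x\in K$, we have $x\in E$ exactly when $\kappa[x]\in F$.
\item[(iii)] We write $E\preceq F$ if every compact $K\subseteq s$ admits a continuous $\kappa:K\to s$ that is $(E,F)$-faithful on $K$ and for which $x\mapsto\kappa[x]$ is injective.
\end{itemize}
\end{definition}

Since $\sigma$ is a group, the complement of a stable set is stable.

\begin{lemma}\label{lem:step}
Suppose that $F$ is stable and $E\preceq F$. Let $A\subseteq K$ be compact, let $g\in\G$ be $(E,F)$-faithful on $A$, and let $\eps>0$. Then there is $\gamma\in\G$ with $|\gamma|\le\eps$ such that $\gamma g$ agrees with $g$ on $A$ and is $(E,F)$-faithful on $K$.
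\end{lemma}
\begin{proof}
Put $\delta=\eps/72$, and let $\kappa:K\to s$ witness $E\preceq F$. Lemma \ref{lem:approx}, applied to the map $\kappa[x]\mapsto g(x)-\kappa(x)$ on $\kappa[K]$, gives $\theta\in\G_0$ such that
\[
\kappa_1(x)=\kappa(x)+\theta(\kappa[x])
\]
is within $\delta$ of $g(x)$ on $K$. The map $x\mapsto\kappa_1[x]=\theta[\kappa[x]]$ is injective. Since $F$ is stable, $\kappa_1$ is faithful on $K$.

Apply Lemma \ref{lem:exact} to $\kappa_1[A]\subseteq\kappa_1[K]$ and the map $\kappa_1[a]\mapsto g(a)-\kappa_1(a)$. The injectivity hypothesis holds because this element sends $\kappa_1[a]$ to $g[a]$. We get $\theta'\in\G$ with $|\theta'|\le8\delta$. Put
\[
\kappa_2(x)=\kappa_1(x)+\theta'(\kappa_1[x]).
\]
Then $\kappa_2=g$ on $A$, and $\kappa_2(x)-\kappa_1(x)\in\sigma$ for $x\in K\setminus A$. Hence $\kappa_2$ is faithful on all of $K$. Moreover, $x\mapsto\kappa_2[x]$ is injective, and $\|\kappa_2-g\|\le9\delta$ on $K$.

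Now apply Lemma \ref{lem:exact} to the map $g[x]\mapsto\kappa_2(x)-g(x)$ on $g[K]$. It gives $\gamma\in\G$ with $|\gamma|\le72\delta$ and $\gamma g=\kappa_2$ on $K$.
\end{proof}

\begin{theorem}\label{thm:move}
Let $E$ and $F$ be stable sets, each contained in a $\sigma$-compact subset of $s$. If $E\preceq F$ and $F\preceq E$, then $g[E]=F$ for some move $g$.
\end{theorem}
\begin{proof}
Choose compact sets with $E\subseteq\bigcup_{k\ge0}K_k$ and $F\subseteq\bigcup_{k\ge0}K'_k$. We construct moves $g_n$ and increasing compact sets $A_n$ such that $g_n$ is $(E,F)$-faithful on $A_n$, $g_{n+1}=g_n$ on $A_n$, and $d(g_{n+1},g_n)\le2^{-n}$. Start with $g_0=0$ and $A_0=\emptyset$.

If $n=2k$, put $A_{n+1}=A_n\cup K_k$ and obtain $g_{n+1}=\gamma g_n$ from Lemma \ref{lem:step}. By Lemma \ref{lem:group}(iii), a sufficiently small $\eps$ ensures the bound on $d$.

If $n=2k+1$, note that $g_n^{-1}$ is $(F,E)$-faithful on $g_n[A_n]$. The same two lemmas give a move $h$ with $d(h,g_n^{-1})\le2^{-n}$ that agrees with $g_n^{-1}$ on $g_n[A_n]$ and is $(F,E)$-faithful on $g_n[A_n]\cup K'_k$. Put $g_{n+1}=h^{-1}$ and $A_{n+1}=A_n\cup h[K_k']$. The requirements hold, since inversion preserves $d$.

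The limit $g\in\G$ agrees with $g_n$ on $A_n$, so it is $(E,F)$-faithful on $A=\bigcup_nA_n$. By construction, $E\subseteq A$ and $F\subseteq g[A]$. Hence $g[E]=F$.
\end{proof}

\section{Locally compact spaces and $u^*$-equivalence}\label{sec:lc}

Let $(\varphi_t)_{t\in\R}$ be the flow on $\R$ of the equation $\dot u=\max\{-1,\min\{1,u\}\}$. Each $\varphi_t$ is an odd increasing homeomorphism. The vector field is $1$-Lipschitz and bounded by $1$, so
\begin{equation}\label{eq:flow}
|\varphi_t(u)-u|\le|t|,\qquad|\varphi_t(u)-\varphi_{t'}(u')|\le e^{|t|}|u-u'|+|t-t'|.
\end{equation}
For fixed $u$, the number $|\varphi_t(u)|$ decreases to $0$ as $t$ decreases to $-\infty$.

\begin{proposition}\label{prop:lc}
For every non-compact, locally compact separable metrizable space $X$,
\[
C_p^*(X)\times c_0\approx C_0(X)\times c_0.
\]
\end{proposition}
\begin{proof}
Take a partition of unity $(v_n)_{n\in\N}$ on $X$ whose supports are compact and form a locally finite family. Let $S:s\to C(X)$ be its sum operator, and let $X_n$ be the union of the first $n$ supports. Every compact subset of $X$ lies in some $X_n$.

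The formula
\[
(\mu\cdot f)(x)=\varphi_{S(\mu)(x)}(f(x))
\]
defines an action of $s$ on $\R^X$. Each $\mu$ maps $C(X)$ onto itself, because $S(\mu)$ is continuous. Fix a countable dense set $D\subseteq X$. The same formula defines an action on $\R^D$. Let $s\times s$ act on both $\R^X\times s$ and $\R^D\times s$ by
\[
(\mu,\nu)\cdot(f,z)=(\mu\cdot f,\ z+\nu).
\]
The restriction map $r:\R^X\times s\to\R^D\times s$ is equivariant.

Identify both $s\times s$ and $\R^D\times s$ with $s$, placing the first factor on the odd coordinates and the second on the even ones. The resulting action is admissible: (A2) is immediate, and (A1) follows from \eqref{eq:flow} and the point-finiteness of $(v_n)$. Consider the subsets
\begin{align*}
E&=\{(w,z):w\text{ is bounded and }z\in c_0\},\\
F&=\{(w,z)\in E:\text{for every $k$ there is $n$ with }|w|\le1/k\text{ on }D\setminus X_n\}
\end{align*}
of $\R^D\times s$. Both are $F_{\sigma\delta}$-sets contained in the $\sigma$-compact set $\ell_\infty$. Both are stable, since a finitely supported $\mu$ changes $w$ only on some $X_n$, and only by a bounded amount.

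Let $K\subseteq\R^D\times s$ be compact. We check the two relations needed in Theorem \ref{thm:move}.

\smallskip
\emph{$E\preceq F$.} Lemma \ref{lem:univ} gives a continuous injection $h:K\to s$ with $h^{-1}(c_0)=K\cap E$. Let $\mu=(-1,-2,-3,\dots)$ and put $\kappa(w,z)=(\mu,\,h(w,z)-z)$. Then
\[
\kappa[(w,z)]=(\mu\cdot w,\ h(w,z)),
\]
which depends injectively on $(w,z)$. If $(w,z)\notin E$, its second component is not in $c_0$, so it is not in $F$. Suppose that $(w,z)\in E$, and let $M=\sup|w|$. We have $S(\mu)\le0$ everywhere and $S(\mu)\le-n$ outside $X_n$. Thus $|\mu\cdot w|\le M$ on $D$, and $|\mu\cdot w|\le\varphi_{-n}(M)$ on $D\setminus X_n$. Since $\varphi_{-n}(M)\to0$, we get $\kappa[(w,z)]\in F$.

\smallskip
\emph{$F\preceq E$.} Take a continuous injection $h':K\to s$ with $(h')^{-1}(c_0)=K\cap F$, and put $\kappa'(w,z)=(0,\,h'(w,z)-z)$. Then $\kappa'[(w,z)]=(w,h'(w,z))$ depends injectively on $(w,z)$. It belongs to $E$ exactly when $(w,z)\in F$.

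\smallskip
By Theorem \ref{thm:move}, there is a move $g$ with $g[E]=F$. For $y\in\R^X\times s$ define
\[
\Phi(y)=g(r(y))\cdot y,\qquad\Phi'(y)=g^{-1}(r(y))\cdot y.
\]
Equivariance gives $r(\Phi(y))=g[r(y)]$ and $r(\Phi'(y))=g^{-1}[r(y)]$. Hence $\Phi$ and $\Phi'$ are mutually inverse, and both preserve $C(X)\times s$.

Both maps are uniformly continuous. Indeed, for any $x\in X$, the $x$-coordinate of $\Phi(f,z)$ is $\varphi_t(f(x))$, where $t$ is a fixed finite linear combination of coordinates of $g(r(f,z))$. As $g$ is tame, $t$ is a bounded uniformly continuous function of $(f,z)$, so \eqref{eq:flow} applies. The coordinates in the second factor are clearly uniformly continuous, and the argument for $\Phi'$ is identical.

Finally, since $D$ is dense,
\[
C^*(X)\times c_0=(C(X)\times s)\cap r^{-1}(E),\qquad C_0(X)\times c_0=(C(X)\times s)\cap r^{-1}(F).
\]
Therefore $\Phi$ maps the first of these sets onto the second.
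\end{proof}

\begin{theorem}\label{thm:lc}
Let $X$ be a locally compact separable metrizable space that is neither compact nor discrete. Then $C_p^*(X)\approx C_p(\alpha X)$; that is, $X$ is $u^*$-equivalent to its one-point compactification.
\end{theorem}
\begin{proof}
Both $X$ and $\alpha X$ contain a non-trivial convergent sequence. Also $C_p(\alpha X)\cong C_0(X)\times\R$ and $c_0\cong\R\times c_0$. By Lemma \ref{lem:split} and Proposition \ref{prop:lc},
\[
C_p^*(X)\cong C_p^*(X)\times c_0\approx C_0(X)\times c_0\cong C_p(\alpha X)\times c_0\cong C_p(\alpha X).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:answer}
$C_p^*([0,\infty))\approx C_p([0,1])$, and $C_p^*(\R^n)\approx C_p(S^n)$ for every $n\in\N$. In particular, $u^*$-equivalence preserves neither pseudocompactness nor compactness, and Problem \ref{prob} has a negative answer.
\end{corollary}

\section{Countable spaces and $u^*$-equivalence}\label{sec:countable}

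In this section $s$ acts on itself by translation. Then $E\preceq F$ says that every compact $K\subseteq s$ has a continuous injection $h:K\to s$ with $h^{-1}(F)=K\cap E$; take $\kappa(x)=h(x)-x$.

For a countably infinite space $X$, put $E_X=S^{-1}(C^*(X))$, with $S$ as in Lemma \ref{lem:coord}. Then $E_X\cong C_p^*(X)$. Being a linear subspace that contains $\sigma$, the set $E_X$ is stable. It lies in the $\sigma$-compact set $\bigcup_nS^{-1}([-n,n]^X)$.

\begin{theorem}\label{thm:pairs}
For countably infinite spaces $X$ and $Y$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ and $Y$ are $u^*$-equivalent;
\item[(ii)] some homeomorphism of $\R^X$ onto $\R^Y$ maps $C^*(X)$ onto $C^*(Y)$;
\item[(iii)] $E_X\preceq E_Y$ and $E_Y\preceq E_X$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) A uniform homeomorphism extends to the completions $\R^X$ and $\R^Y$.

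(ii)$\Rightarrow$(iii) Transfer the homeomorphism to $s$, and restrict it and its inverse to compact sets.

(iii)$\Rightarrow$(i) follows from Theorem \ref{thm:move}.
\end{proof}

We need the following theorem of Talagrand \cite{Tal}. \emph{If a proper filter on $\N$ contains all cofinite sets and has the Baire property in $2^\N$, then $\N$ can be partitioned into non-empty finite sets $I_n$ so that each member of the filter meets all but finitely many $I_n$.} The use of filters in the next proof follows \cite{DMM}.

\begin{theorem}\label{thm:countable}
If $X$ is a non-discrete countable space and $C(X)$ is an $F_{\sigma\delta}$-subset of $\R^X$, then $C_p^*(X)\approx c_0$.
\end{theorem}
\begin{proof}
The set $E_X$ is $F_{\sigma\delta}$, so $E_X\preceq c_0$ by Lemma \ref{lem:univ}. The set $c_0$ is stable and lies in $\ell_\infty$. By Theorem \ref{thm:move}, it remains to show that $c_0\preceq E_X$. For this it suffices to find a continuous injection $T:s\to\R^X$ with $T^{-1}(C^*(X))=c_0$.

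Fix a non-isolated point $p\in X$. Since $X$ is countable and zero-dimensional, $X\setminus\{p\}$ is the disjoint union of non-empty sets $V_k$, $k\in\N$, that are clopen in $X$. Let $\mathscr F$ consist of all $A\subseteq\N$ for which $\{p\}\cup\bigcup_{k\in A}V_k$ is a neighborhood of $p$. This is a proper filter containing the cofinite sets. A set $A$ belongs to $\mathscr F$ exactly when the characteristic function of $\bigcup_{k\notin A}V_k$ lies in $C(X)$. That function depends continuously on $A\in2^\N$, so $\mathscr F$ is Borel.

Take the sets $I_n$ from Talagrand's theorem. Let $T$ be the sum operator of the characteristic functions of the disjoint clopen sets $\bigcup_{k\in I_n}V_k$. It is continuous and injective, and it maps $c_0$ into $C^*(X)$ by uniform convergence. Conversely, suppose that $T(t)$ is continuous, and let $\eps>0$. The function $T(t)$ vanishes at $p$ and is constant on each $V_k$. Hence $\{k:|T(t)|<\eps\text{ on }V_k\}\in\mathscr F$. This set meets almost every $I_n$, so $|t_n|<\eps$ for almost all $n$. Thus $t\in c_0$.
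\end{proof}

\begin{corollary}\label{cor:class}
Two countably infinite metrizable spaces are $u^*$-equivalent if and only if both are discrete or both are non-discrete. In particular, $\mathbb Q$ is $u^*$-equivalent to a convergent sequence with its limit.
\end{corollary}
\begin{proof}
For a countable metric space $(X,\varrho)$, the set
\[
C(X)=\bigcap_{x\in X}\bigcap_k\bigcup_n\{f:|f(y)-f(x)|\le1/k\text{ whenever }\varrho(x,y)<1/n\}
\]
is $F_{\sigma\delta}$. So $C_p^*(X)\approx c_0$ if $X$ is non-discrete, while $C_p^*(X)\cong\ell_\infty$ if $X$ is infinite and discrete. The space $\ell_\infty$ is $\sigma$-compact. The space $c_0$ is not, since it contains a closed copy of the irrationals by Lemma \ref{lem:univ}.
\end{proof}

\begin{corollary}\label{cor:sequence}
Every space $Z$ containing a non-trivial convergent sequence is $u^*$-equivalent to the non-pseudocompact topological sum $Z\oplus\N$.
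\end{corollary}
\begin{proof}
Theorem \ref{thm:countable}, applied to $\alpha\N\oplus\N$, gives $c_0\times\ell_\infty\approx c_0$. By Lemma \ref{lem:split},
\[
C_p^*(Z\oplus\N)\cong C_p^*(Z)\times c_0\times\ell_\infty\approx C_p^*(Z)\times c_0\cong C_p^*(Z).\qedhere
\]
\end{proof}

\section{Pseudocompactness of $X$ and the uniform structure of $C_p(X,\T)$}\label{sec:circle}

The flow in Section \ref{sec:lc} contracts every bounded subset of $\R$ to a point. No flow on the circle contracts the whole circle, and we now show that the conclusion fails there too. The following lemma is a version of Namioka's theorem \cite{Nam}, reduced to the metrizable case as in \cite[Lemma 6.2]{SS}.

\begin{lemma}\label{lem:namioka}
Let $Y$ be pseudocompact, let $P$ be a non-empty Polish space, and let $G$ be $\R$ or $\T$. Every continuous map $\Psi:P\to C_p(Y,G)$ is continuous at some point with respect to the supremum metric on $C(Y,G)$.
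\end{lemma}
\begin{proof}
Take a countable dense set $P_0\subseteq P$, and define $q:Y\to G^{P_0}$ by $q(y)=(\Psi(p)(y))_{p\in P_0}$. The space $Y_0=q(Y)$ is pseudocompact and metrizable, hence compact. By density, each $\Psi(p)$ factors as $f_p\circ q$ with $f_p:Y_0\to G$. The graph of $f_p$ is a metrizable continuous image of $Y$. It is therefore compact, and so $f_p$ is continuous. It follows that $\Psi(P)$ is separable in the supremum metric.

For each $k$, cover $\Psi(P)$ by countably many closed balls of radius $1/k$. These balls are pointwise closed, so their preimages are closed in $P$. By Baire's theorem, the union $O_k$ of the interiors of these preimages is dense. Any point of $\bigcap_kO_k$ is as required.
\end{proof}

\begin{theorem}\label{thm:circle}
Let $Y$ be pseudocompact. Then $X$ is pseudocompact under either of the following conditions:
\begin{itemize}
\item[(i)] there is a uniform homeomorphism $\Phi$ of $C_p(X,\T)$ onto $C_p(Y,\T)$;
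\item[(ii)] there is a continuous bijection $\Phi:C_p^*(X)\to C_p^*(Y)$ whose inverse is continuous for the supremum norms.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $X$ is not pseudocompact. Choose a discrete family of non-empty open sets $U_n$, points $x_n\in U_n$, and continuous $v_n:X\to[0,1]$ with $v_n(x_n)=1$ that vanish outside $U_n$. Let $S:s\to C_p(X)$ be the sum operator. Then $S(t)(x_n)=t_n$.

(i) Extend $\Phi$ to a homeomorphism of the completions $\T^X$ and $\T^Y$. Apply Lemma \ref{lem:namioka} to the map $\Psi(t)=\Phi(S(t)\bmod1)$ on $s$. Some point $t$ has a neighborhood that $\Psi$ maps into
\[
Z=\{f\in\T^Y:\dist(f(y),\Psi(t)(y))\le1/4\text{ for all }y\in Y\}.
\]
For a sufficiently large $n$, this neighborhood contains the whole line $\{t+ae_n:a\in\R\}$.

The set $Z$ is a product of closed arcs, so it is compact and contractible. Hence the map $Z\to\T$, $f\mapsto\Phi^{-1}(f)(x_n)$, lifts to a bounded continuous function $\chi:Z\to\R$. But $\chi(\Psi(t+ae_n))\equiv t_n+a\pmod 1$ for all $a\in\R$. By continuity, $\chi(\Psi(t+ae_n))-a$ is constant, which contradicts the boundedness of $\chi$.

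(ii) Apply Lemma \ref{lem:namioka} to $\Psi=\Phi\circ S$ on $[0,1]^\N$, and let $t$ be the point obtained. Choose $t^{(n)}\in[0,1]^\N$ differing from $t$ only in the $n$th coordinate, and there by $1/2$. Then $t^{(n)}\to t$, so $\Psi(t^{(n)})\to\Psi(t)$ uniformly on $Y$. By hypothesis, $S(t^{(n)})\to S(t)$ uniformly on $X$. This is impossible, since these functions differ by $1/2$ at $x_n$.
\end{proof}

Item (i) treats one case of a general problem posed in \cite[Section 11]{SS}. By the closed graph theorem, item (ii) contains the result on linear homeomorphisms quoted in the Introduction. We include it to locate the obstruction, and make no claim that it goes beyond \cite{KV}: it shows that the maps from the function spaces over the compact spaces in Corollary \ref{cor:answer} cannot be norm continuous.

\section{Open questions}\label{sec:questions}

Corollary \ref{cor:sequence} depends on a convergent sequence.

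\begin{question}
Is every infinite compact space $u^*$-equivalent to a non-pseudocompact space? What about $\beta\N$?
\end{question}

Theorems \ref{thm:lc} and \ref{thm:countable} suggest a common generalization.

\begin{question}
Is every non-discrete $\sigma$-compact metrizable space $u^*$-equivalent to a compact space?
\end{question}

The last question asks whether Theorem \ref{thm:pairs}(ii) can be weakened.

\begin{question}
Suppose that $X$ and $Y$ are countable and that $C_p^*(X)$ and $C_p^*(Y)$ are homeomorphic. Must $X$ and $Y$ be $u^*$-equivalent?
\end{question}

\end{document}
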